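# A short proof of the Γ-convergence of short-range interaction energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchitté and Mahadevan proved that repulsive pair energies with an integrable tail Γ-converge, in the short-range scaling, to a local convex functional of the density. We give a direct and elementary proof under the same hypotheses, hard cores included. The integrand is an increasing limit of cell problems in which only the mean number of particles is prescribed. The lower bound follows by cutting a configuration into cells. The recovery sequence is obtained by filling cells independently at random.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be bounded and open, with $|\partial\Omega|=0$. Let $\ell:[0,\infty)\to[0,\infty]$ satisfy, for some $r_0\ge0$:

- **(H1)** $\ell$ is lower semicontinuous (l.s.c.) and $\ell(0)>0$;
- **(H2)** $\ell$ is finite and non-increasing on $[r_0,\infty)$, and tends to $0$ at infinity;
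- **(H3)** $\int_{r_0}^\infty \ell(r)\,r^{d-1}\,dr<\infty$.

The energy of a finite set $S\subset\mathbb R^d$ is the sum over ordered pairs
$$W(S)=\sum_{x,y\in S,\ x\ne y}\ell(|x-y|).$$
On the set $\mathcal M_+(\overline\Omega)$ of finite non-negative Borel measures on $\overline\Omega$, define
$$F_\varepsilon(\rho)=\begin{cases}\varepsilon^d\,W(S)&\text{if }\rho=\varepsilon^d\sum_{x\in S}\delta_{\varepsilon x}\text{ with }S\text{ finite and }\varepsilon S\subset\overline\Omega,\\ +\infty&\text{otherwise.}\end{cases}$$

**Theorem** (Bouchitté–Mahadevan [2, Theorem 3.3]). *There is a convex l.s.c. function $f:[0,\infty)\to[0,\infty]$, depending only on $\ell$ and $d$, with*
$$f(0)=f'(0_+)=0,\qquad \liminf_{t\to\infty}\frac{f(t)}{t^2}>0,\tag{1}$$
*such that $F_\varepsilon$ Γ-converges in the weak\* topology, as $\varepsilon\to0$, to*
$$F(\rho)=\begin{cases}\int_\Omega f(u)\,dx&\text{if }\rho=u\,\mathbf 1_\Omega\,dx,\\ +\infty&\text{otherwise.}\end{cases}$$
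*That is, for every $\rho\in\mathcal M_+(\overline\Omega)$:*

**(A)** *if $\varepsilon_j\to0$ and $\rho_j\overset{*}{\rightharpoonup}\rho$, then $\liminf_j F_{\varepsilon_j}(\rho_j)\ge F(\rho)$;*

**(B)** *there are $\rho_\varepsilon\overset{*}{\rightharpoonup}\rho$ with $\limsup_{\varepsilon\to0}F_\varepsilon(\rho_\varepsilon)\le F(\rho)$.*

Sections 3–5 prove the theorem. Section 6 checks that our formula for $f$ agrees with the one in [2].

## 2. Previous work and what is new

For $\ell(r)=r^{-s}$ with $s>d$, the local limit is due to Hardin, Leblé, Saff and Serfaty [4] and to Hardin, Saff and Vlasiuk [5]. These works use the homogeneity of $\ell$. Bindini and Bouchitté [1] treated hard spheres. Jex, Lewin and Madsen [6] proved a related quantitative local density approximation, for states with a prescribed bounded one-particle density. They allow attraction and positive temperature, but assume power-law bounds on the potential.

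To our knowledge, the only previous proof under (H1)–(H3) is that of [2]. It extracts an abstract Γ-limit along a subsequence, shows that this limit is an integral functional, and identifies the integrand by duality. The contribution of this note is a proof that needs none of these steps.

| Task | In [2] | Here |
|---|---|---|
| Absolute continuity of limits | Vitali–Besicovitch covering and Besicovitch differentiation theorems | An $L^2$ bound on histograms |
| Integral form and convexity | An additivity lemma and the Hiai–Umegaki representation theorem | An explicit integrand, convex by construction |
| Infinite-volume limit | Krengel's subadditive theorem | An increasing sequence |
| Convergence to $F$ | Γ-compactness, stability under discontinuous perturbations, duality for functionals on measures | Direct proofs of (A) and (B) |

Two observations make the proof short.

1. If only the *mean* particle number is prescribed, the cell energies $f_L$ are convex and increase to $f$ along powers of two. Thus $f_L\le f$ holds with no error term at every density, including the close-packing density of a hard core. A recovery sequence can then be built directly for any $u$ of finite energy, without first reducing to bounded or piecewise constant densities.
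2. A single second-moment bound, (8) below, controls both errors in this construction: the interaction between cells and the random fluctuation of the density.

The ingredients are classical. Doubling cubes, separating them by corridors, and the superstability inequality (2) belong to the theory of the thermodynamic limit of Fisher [3] and Ruelle [9]. Inequality (2) and the lattice competitor in Lemma 2 also appear in [2], following [7]. Prescribing the mean particle number and using independent states in separate cells are standard grand-canonical devices; see [6, 8].

We use no result from these works. Besides basic integration theory and convex functions of one variable, we need two facts about $L^2$: bounded sequences have weakly convergent subsequences, and norm-closed convex sets are weakly closed. All our probability spaces are finite.

## 3. The integrand

Throughout, $L$ is a positive integer, $Q_L=[0,L)^d$, and
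$$\Lambda(R)=\sum_{z\in\mathbb Z^d\setminus\{0\}}\ell(R|z|)\qquad(R>0).$$
The energy $W$ is translation invariant. Since $\ell\ge0$, we have $W(S)\ge\sum_iW(S_i)$ for every partition $(S_i)$ of $S$.

**Lemma 1.** *There is a constant $K>0$, independent of $L$, such that*
$$(\#S)^2\le KL^d\,\big(W(S)+\#S\big)\qquad\text{for all finite }S\subset Q_L.\tag{2}$$
*Moreover,*
$$R^d\Lambda(R)\to0\qquad\text{as }R\to\infty.\tag{3}$$

*Proof.* By (H1), there are $a\in(0,1]$ and an integer $m\ge1$ such that $\ell\ge a$ on $[0,\sqrt d/m]$. Split $Q_L$ into $(mL)^d$ cubes of side $1/m$, and let $n_i$ be the number of points of $S$ in the $i$-th cube. Then $W(S)\ge a\sum_i n_i(n_i-1)$. By Cauchy–Schwarz,
$$(\#S)^2\le (mL)^d\sum_i n_i^2\le (mL)^d\big(W(S)/a+\#S\big).$$
This gives (2) with $K=m^d/a$.

For $k\ge1$, at most $c_dk^{d-1}$ points $z\in\mathbb Z^d$ satisfy $|z|_\infty=k$. Let $R>2r_0$. On the interval $[R(k-\frac12),Rk]$ we have $\ell(r)\ge\ell(Rk)$ and $r\ge Rk/2$. Hence
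$$R^d\Lambda(R)\le c_d\sum_{k\ge1}R^dk^{d-1}\ell(Rk)\le 2^dc_d\int_{R/2}^\infty\ell(r)\,r^{d-1}\,dr,$$
and (H3) gives (3). ∎

A *random configuration* is a random finite set that takes finitely many values, each with positive probability. For $t\ge0$, define
$$f_L(t)=\frac1{L^d}\inf\Big\{\mathbb E\,W(X):\ X\text{ a random configuration in }Q_L,\ \ \mathbb E\,\#X=tL^d\Big\},\tag{4}$$
and set
$$f=\sup_{k\ge0}f_{2^k}.$$

**Lemma 2.**

(a) *$f_L$ is convex and l.s.c., and $f_L(0)=0$.*

(b) *$f_L\le f_{2L}$.*

(c) *$t^2/K-t\le f_L(t)\le t\,\Lambda(t^{-1/d})$ for all $t>0$.*

*Proof.* (a) Mixing the laws of two random configurations proves convexity. The empty set gives $f_L(0)=0$. For semicontinuity, let $N$ be the supremum of $\#S$ over the sets $S\subset Q_L$ of finite energy.

If $N=\infty$, mixing such sets with the empty set shows that $f_L$ is finite everywhere. It is therefore continuous on $(0,\infty)$. It is l.s.c. at $0$ because $f_L\ge0=f_L(0)$.

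If $N<\infty$, let $w_n$ be the infimum of $W$ over the $n$-point subsets of $Q_L$. Over $[0,N/L^d]$, the graph of $f_L$ is the lower boundary of the convex hull of the finitely many points $L^{-d}(n,w_n)$, $0\le n\le N$. Beyond this closed interval $f_L=+\infty$. So $f_L$ is again l.s.c.

(b) Let $X$ be admissible for $f_{2L}(t)$. Split $Q_{2L}$ into $2^d$ translates of $Q_L$, and let $X_i$ be the corresponding parts of $X$. The numbers $t_i=L^{-d}\,\mathbb E\,\#X_i$ have average $t$. By convexity,
$$\mathbb E\,W(X)\ge\sum_i\mathbb E\,W(X_i)\ge L^d\sum_i f_L(t_i)\ge(2L)^df_L(t).$$

(c) For the first inequality, take expectations in (2) and use $(\mathbb E\,\#X)^2\le\mathbb E[(\#X)^2]$. For the second, note that $S=(t^{-1/d}\mathbb Z^d)\cap Q_L$ has $n=\lceil Lt^{1/d}\rceil^d\ge tL^d$ points, and that $W(S)\le n\Lambda(t^{-1/d})$. Take $X=S$ with probability $tL^d/n$, and $X=\emptyset$ otherwise. ∎

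As a supremum of convex l.s.c. functions, $f$ is convex and l.s.c., and $f(0)=0$. By (c), $f(t)\ge t^2/K-t$. By (c) and (3), $f(t)=o(t^2)$ as $t\to0$. This proves (1).

## 4. Proof of the lower bound (A)

We may assume that the lower limit in (A) is a finite number $\beta$. After passing to a subsequence, the energies $F_{\varepsilon_j}(\rho_j)$ are finite and converge to $\beta$.

Fix $L$ and tile $\mathbb R^d$ by the cubes $P=\varepsilon_j(Lz+Q_L)$, $z\in\mathbb Z^d$. Let $u_j$ be the histogram of $\rho_j$, equal to $\rho_j(P)/|P|$ on each $P$. Taking $X$ deterministic in (4) shows that $W(S)\ge L^df_L(\#S/L^d)$ whenever $S$ lies in a translate of $Q_L$. Dropping the interactions between different cubes therefore gives
$$F_{\varepsilon_j}(\rho_j)\ge\int_{\mathbb R^d}f_L(u_j)\,dx.\tag{5}$$

The masses $\int u_j\,dx=\rho_j(\overline\Omega)$ are bounded. By (5) and Lemma 2(c), the sequence $(u_j)$ is bounded in $L^2(\mathbb R^d)$. Along a further subsequence it converges weakly to some $u\ge0$.

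The measures $u_j\,dx$ and $\rho_j$ give the same mass to each cube, and the cubes shrink. Hence $\int\varphi u_j\,dx-\int\varphi\,d\rho_j\to0$ for every $\varphi\in C_c(\mathbb R^d)$, and so $\rho=u\,dx$. In particular, $u$ does not depend on $L$. Since $|\partial\Omega|=0$, it vanishes almost everywhere outside $\Omega$.

The sets $\{v\in L^2(\mathbb R^d): v\ge0,\ \int f_L(v)\,dx\le c\}$ are convex. They are norm-closed by Fatou's lemma and the lower semicontinuity of $f_L$, so they are weakly closed. Thus (5) yields
$$\int_\Omega f_L(u)\,dx\le\beta.$$
Take $L=2^k$ and let $k\to\infty$. By Lemma 2(b) and monotone convergence, $F(\rho)\le\beta$. ∎

## 5. Proof of the upper bound (B)

If $F(\rho)=\infty$, take $\rho_\varepsilon=\rho$. Assume now that $\rho=u\mathbf 1_\Omega\,dx$ with $F(\rho)<\infty$, and let $0<\varepsilon\le1$.

**Step 1: scales.** We use boxes of side $L$ separated by corridors of width $R$. Let $L$ be the power of two in $[\varepsilon^{-1/2},2\varepsilon^{-1/2})$. Let $R$ be the least integer greater than $r_0$ such that $L^d\Lambda(R)\le R/L$; it exists by (3). Put $M=L+R$.

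For each fixed $\eta>0$, (3) shows that the integer $\lceil\eta L\rceil$ meets these requirements once $L$ is large. Therefore, as $\varepsilon\to0$,
$$R/L\to0,\qquad L^d\Lambda(R)\to0,\qquad \varepsilon M\to0.\tag{6}$$

**Step 2: a random configuration.** Consider the finitely many cells $P_z=\varepsilon(Mz+Q_M)$, $z\in\mathbb Z^d$, that are contained in $\Omega$. All sums and unions over $z$ below refer to these cells. Put $t_z=\rho(P_z)/|P_z|$. By the definition of $f$ and Jensen's inequality,
$$f_L(t_z)\le f(t_z)\le\frac1{|P_z|}\int_{P_z}f(u)\,dx<\infty.$$
By (4), we can choose independent random configurations $X_z\subset Mz+Q_L$ such that, with $n_z=\#X_z$,
$$\mathbb E\,n_z=L^dt_z,\qquad \mathbb E\,W(X_z)\le L^d\big(f(t_z)+\varepsilon\big).$$
Since $(\varepsilon L)^d\le|P_z|$, summing over $z$ gives
$$\varepsilon^d\sum_z\mathbb E\,n_z\le\rho(\Omega),\qquad \varepsilon^d\sum_z\mathbb E\,W(X_z)\le F(\rho)+\varepsilon|\Omega|.\tag{7}$$
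Applying (2) to each $X_z$, we obtain
$$\varepsilon^d\sum_z\mathbb E\,n_z^2\le AL^d,\qquad\text{where }A=K\big(F(\rho)+|\Omega|+\rho(\Omega)\big).\tag{8}$$
Set $X=\bigcup_zX_z$ and $\mu_\varepsilon=\varepsilon^d\sum_{x\in X}\delta_{\varepsilon x}$. This is a random element of $\mathcal M_+(\overline\Omega)$.

**Step 3: its energy.** Let $x\in X_z$ and $y\in X_{z'}$ with $z\ne z'$. In each coordinate where $z_i\neq z_i'$,
$$|x_i-y_i|\ge M|z_i-z_i'|-L\ge R|z_i-z_i'|.$$
Thus $|x-y|\ge R|z-z'|>r_0$. By (H2) and $n_zn_{z'}\le\frac12(n_z^2+n_{z'}^2)$,
$$W(X)\le\sum_zW(X_z)+\sum_{z\ne z'}n_zn_{z'}\,\ell(R|z-z'|)\le\sum_zW(X_z)+\Lambda(R)\sum_zn_z^2.$$
Now (6), (7) and (8) give
$$\mathbb E\,F_\varepsilon(\mu_\varepsilon)\le F(\rho)+\varepsilon|\Omega|+AL^d\Lambda(R)=F(\rho)+o(1).\tag{9}$$

**Step 4: its density.** Fix $\varphi\in C(\overline\Omega)$. The mean measure $\mathbb E\,\mu_\varepsilon$ is carried by $\Omega_\varepsilon=\bigcup_zP_z$, and it gives $P_z$ the mass $(L/M)^d\rho(P_z)$. By (6), the cells shrink and $L/M\to1$. In particular, each point of $\Omega$ lies in $\Omega_\varepsilon$ for all small $\varepsilon$. Uniform continuity of $\varphi$ and dominated convergence give
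$$\mathbb E\int\varphi\,d\mu_\varepsilon=\Big(\frac LM\Big)^d\int_{\Omega_\varepsilon}\varphi\,d\rho+o(1)\longrightarrow\int\varphi\,d\rho.$$
By independence and (8),
$$\operatorname{Var}\Big(\int\varphi\,d\mu_\varepsilon\Big)\le\|\varphi\|_\infty^2\,\varepsilon^{2d}\sum_z\mathbb E\,n_z^2\le A\|\varphi\|_\infty^2(\varepsilon L)^d\longrightarrow0.$$
Consequently,
$$\mathbb E\,\Big|\int\varphi\,d(\mu_\varepsilon-\rho)\Big|\longrightarrow0.\tag{10}$$

**Step 5: choosing an outcome.** Let $(\varphi_k)_{k\ge1}$ be dense in $C(\overline\Omega)$, with $\varphi_1=1$, and put
$$D(\mu)=\sum_{k\ge1}2^{-k}\min\Big\{1,\Big|\int\varphi_k\,d(\mu-\rho)\Big|\Big\}.$$
By (10), the positive numbers $\sigma_\varepsilon=\varepsilon+(\mathbb E\,D(\mu_\varepsilon))^{1/2}$ tend to $0$. Since $\mathbb E\,D(\mu_\varepsilon)/\sigma_\varepsilon\le\sigma_\varepsilon$, (9) gives
$$\mathbb E\Big[F_\varepsilon(\mu_\varepsilon)+\frac{D(\mu_\varepsilon)}{\sigma_\varepsilon}\Big]\le F(\rho)+o(1).$$
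Let $\rho_\varepsilon$ be a value of $\mu_\varepsilon$ for which the bracket does not exceed its mean. Both terms in the bracket are non-negative, so
$$\limsup_{\varepsilon\to0}F_\varepsilon(\rho_\varepsilon)\le F(\rho),\qquad D(\rho_\varepsilon)\le\sigma_\varepsilon\big(F(\rho)+o(1)\big)\to0.$$
Hence $\int\varphi_k\,d\rho_\varepsilon\to\int\varphi_k\,d\rho$ for every $k$. The case $k=1$ bounds the masses, so density gives $\rho_\varepsilon\overset{*}{\rightharpoonup}\rho$. This proves (B) and completes the proof of the theorem. ∎

## 6. Complements

**The formula for the integrand in [2].** There the integrand is $f_\ell(t)=\sup_{\lambda\in\mathbb R}\,(\lambda t-g(\lambda))$, where
$$g=\inf_{L\ge1}g_L,\qquad g_L(\lambda)=L^{-d}\sup_{S\subset Q_L\text{ finite}}\big(\lambda\,\#S-W(S)\big).$$
We check directly that $f=f_\ell$. Covering $Q_L$ by $\lceil L/m\rceil^d$ disjoint translates of $Q_m$ gives
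$$L^dg_L\le\lceil L/m\rceil^d\,m^d\,g_m.$$
Thus $\limsup_{L\to\infty} g_L\le g_m$ for every $m$, and so $g=\lim_Lg_L=\inf_kg_{2^k}$.

Allowing random configurations does not change the supremum that defines $g_L$. Hence $g_L(\lambda)=\sup_{t\ge0}(\lambda t-f_L(t))$. Being convex and l.s.c., $f_L$ is the supremum of its affine minorants, which means that $f_L(t)=\sup_\lambda(\lambda t-g_L(\lambda))$. Therefore
$$f(t)=\sup_k\,\sup_\lambda\big(\lambda t-g_{2^k}(\lambda)\big)=\sup_\lambda\big(\lambda t-g(\lambda)\big)=f_\ell(t).$$

**Equi-coercivity.** For $\varepsilon\le1$, the set $\overline\Omega/\varepsilon$ lies in a translate of some $Q_L$ with $\varepsilon L\le c$, where $c$ depends only on $\Omega$. Multiplying (2) by $\varepsilon^{2d}$ gives
$$\rho(\overline\Omega)^2\le Kc^d\big(F_\varepsilon(\rho)+\rho(\overline\Omega)\big).$$
So for every bounded Borel function $U$, an upper bound on $F_\varepsilon(\rho_\varepsilon)+\int U\,d\rho_\varepsilon$ bounds both the masses and the energies. For continuous $U$, (A) and (B) then give the usual consequences: the infima converge, and weak\* cluster points of almost minimizers minimize $F(\rho)+\int U\,d\rho$.

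**Non-radial kernels.** The proof also applies to $W(S)=\sum_{x\ne y}w(x-y)$, for any $w:\mathbb R^d\to[0,\infty]$ that is bounded below by a positive constant near $0$ and satisfies $w(x)\le\ell(|x|)$ for $|x|\ge r_0$, with $\ell$ as in (H2)–(H3). The only change is that the upper bound in Lemma 2(c) is asserted for $t^{-1/d}\ge r_0$, which suffices for (1).

## References

[1] U. Bindini and G. Bouchitté, *Relaxed many-body optimal transport and related asymptotics*, arXiv:2210.06532.

[2] G. Bouchitté and R. Mahadevan, *Mean field theory for a general class of short-range interaction functionals*, arXiv:2310.16488.

[3] M. E. Fisher, *The free energy of a macroscopic system*, Arch. Rational Mech. Anal. 17 (1964), 377–410.

[4] D. P. Hardin, T. Leblé, E. B. Saff and S. Serfaty, *Large deviation principles for hypersingular Riesz gases*, Constr. Approx. 48 (2018), 61–100.

[5] D. P. Hardin, E. B. Saff and O. Vlasiuk, *Asymptotic properties of short-range interaction functionals*, arXiv:2010.11937.

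[6] M. Jex, M. Lewin and P. S. Madsen, *Classical density functional theory: the local density approximation*, arXiv:2310.18028.

[7] M. Lewin, *Coulomb and Riesz gases: the known and the unknown*, J. Math. Phys. 63 (2022), 061101.

[8] M. Lewin, E. H. Lieb and R. Seiringer, *The local density approximation in density functional theory*, arXiv:1903.04046.

[9] D. Ruelle, *Statistical Mechanics: Rigorous Results*, W. A. Benjamin, New York, 1969.
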